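# Nonlinear superhorizon curvature perturbation beyond second order in gradient expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear superhorizon perturbations in the Gleyzes–Langlois–Piazza–Vernizzi class of single-field models, which contains G-inflation and all Horndeski theories. We derive an exact evolution equation for the nonlinear curvature perturbation, whose lowest truncation is the known second-order master equation. At fourth order in gradient expansion it closes, with a source that is an explicit quadratic form in the initial Ricci tensor and the decaying modes. Tensor modes may have arbitrary amplitude, and the general solution follows by quadratures at every order. We also determine when the expansion converges. It converges for all analytic periodic data if and only if the quartic and quintic terms obey one relation, which holds in every Horndeski theory. On an inflationary attractor the radius of convergence then has a lower bound independent of the number of e-folds. If the relation fails, shear induces a $k^4$ dispersion and the series can diverge.

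## I. Introduction

Primordial non-Gaussianity is sensitive to the nonlinear evolution of perturbations outside the horizon. This evolution can be followed at any amplitude by expanding in $\epsilon=k/(aH)$. The leading order gives the separate universe picture and the $\delta N$ formalism [1,2]. When slow roll is violated, gradient corrections can be large [3]. One then needs the higher terms, and one needs to know whether the series can be trusted.

At second order, a suitably defined curvature perturbation obeys
$$
\mathfrak R''+2\frac{z'}{z}\mathfrak R'+\frac{c_s^2}{4}R[e^{2\mathfrak R}\delta_{ij}]=\mathcal O(\epsilon^4),\tag{1.1}
$$
where $R[\cdot]$ is the Ricci scalar and a prime is a conformal time derivative. This was shown for k-inflation in Ref. [4] and for G-inflation by Takamizu and Kobayashi [5], neglecting gravitational waves and leading-order decaying modes. Reference [6] allowed decaying modes of order $\epsilon$ in shift-symmetric G-inflation. Takamizu [7] extended the second-order analysis to beyond-Horndeski theories with tensor modes. Gradient terms have also been incorporated into the $\delta N$ formalism [8,9].

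Fourth-order solutions are known for Einstein gravity with a canonical scalar field or a fluid [10,11], and a formal all-order solution is known for Hořava gravity [12]. Late-time expansions in Einstein gravity were justified rigorously in Ref. [13]. To our knowledge, Eq. (1.1) has not been extended to the next order, and no convergence criterion has been given for this class of theories.

We obtain three results for the theories of Ref. [14]. First, Eq. (1.1) is the truncation of the exact equation (5.4). Second, at the next order this equation closes as
$$
\mathfrak R''+2\frac{z'}{z}\mathfrak R'+\frac{c_s^2}{4}R[e^{2\mathfrak R}\gamma_*]={}^{(4)}\mathcal S+\mathcal O(\epsilon^6),\tag{1.2}
$$
where $\gamma_*$ is an arbitrary time-independent metric and the source ${}^{(4)}\mathcal S$ is given in Eq. (5.7). Third, we find a necessary and sufficient condition for convergence of the whole series.

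Section II specifies the models, and Sec. III derives their field equations. These are solved in Sec. IV. The master equation is obtained in Sec. V, convergence is treated in Sec. VI, and Sec. VII concludes.

## II. Generic single-field inflation

We use Planck units and uniform-$\phi$ slices, $\phi=\phi_0(t)$ with $\dot\phi_0>0$. If $\alpha$ is the lapse, then $X=-(\partial\phi)^2/2=X_0/\alpha^2$. The Lagrangian, including gravity, is [14]
$$
L=A_2+A_3e_1(K)+2A_4e_2(K)+6A_5e_3(K)+B_4\,{}^{(3)}\!R+B_5K^{ij}\,{}^{(3)}G_{ij}.\tag{2.1}
$$
Here $A_k$ and $B_k$ are smooth functions of $(t,\alpha)$, and $e_k(K)$ are the elementary symmetric polynomials of the extrinsic curvature $K^i{}_j$. Horndeski theories are those with [14]
$$
A_4=-\partial_\alpha(\alpha B_4),\qquad A_5=\tfrac16\alpha\,\partial_\alpha B_5.\tag{2.2}
$$
G-inflation, with scalar Lagrangian $W-G\Box\phi$, has $B_4=-A_4=1/2$, $A_5=B_5=0$, and
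$$
\partial_XA_3=\sqrt{2X}\,G_X,\qquad A_2=W-2XG_\phi+\sqrt{2X}\,\partial_\phi A_3 .
$$

## III. Nonlinear cosmological perturbations

### A. The ADM decomposition

Let $a(\eta)$ be the scale factor of an expanding flat background, with $\mathcal H=a'/a=aH$. We write
$$
ds^2=a^2\left[-\alpha^2d\eta^2+g_{ij}(dx^i+\beta^id\eta)(dx^j+\beta^jd\eta)\right],
$$
$$
n:=\alpha-1,\qquad v_{ij}:=\tfrac12g_{ij}'-D_{(i}\beta_{j)}.
$$
Indices, the derivative $D_i$ and $\Delta=D^iD_i$ refer to $g_{ij}$. Rank-two tensors are treated as matrices of mixed components, and a scalar added to a matrix multiplies the identity. The Ricci, Einstein and Schouten tensors of $g$ are $\mathsf R$, $\mathsf G=\mathsf R-R/2$ and $\mathsf S=\mathsf R-R/4$.

Since $K=(H+v/a)/\alpha$, the action is $\int d\eta\,d^3x\sqrt g\,\ell$ with
$$
\ell=U_0+U_1e_1(v)+U_2e_2(v)+U_3e_3(v)+U_4R+U_5\operatorname{tr}(\mathsf Gv).\tag{3.1}
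$$
The coefficients are functions of $(\eta,n)$:
$$
\begin{aligned}
U_0&=a^4\left(\alpha A_2+3HA_3+6H^2A_4/\alpha+6H^3A_5/\alpha^2\right), & U_3&=6aA_5/\alpha^2,\\
U_1&=a^3\left(A_3+4HA_4/\alpha+6H^2A_5/\alpha^2\right), & U_4&=a^2(\alpha B_4-HB_5/2),\\
U_2&=a^2\left(2A_4/\alpha+6HA_5/\alpha^2\right), & U_5&=aB_5 .
\end{aligned}
$$
For any $f(\eta)$, integration by parts turns $fe_1(v)$ into $-f'$ and $f\operatorname{tr}(\mathsf Gv)$ into $f'R/2$. We use this to set $U_1=U_5=0$ at $n=0$, redefining $U_0$ and $U_4$ accordingly. The background equations then read $U_0=U_{0,n}=0$ at $n=0$.

Define the following functions of time, all at $n=0$:
$$
\mu=-U_2,\quad b=2U_4,\quad \theta=\frac{U_{1,n}}{2\mu},\quad \kappa=\frac{2U_{4,n}}{\theta},\quad z^2=6\mu+\frac{U_{0,nn}}{\theta^2},\quad c_s^2=\frac{2(\kappa'-b)}{z^2}.\tag{3.2}
$$
We assume $\mu>0$, $z^2>0$ and $\theta\neq0$. In the notation of Ref. [15], Horndeski theories have $\mu=a^2\mathcal G_T$, $b=a^2\mathcal F_T$, $\theta=a\Theta/\mathcal G_T$, $\kappa=\mu/\theta$ and $z^2=2a^2\mathcal G_S$. For G-inflation, $z$ and $c_s$ are those of Ref. [5].

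The key step is the splitting
$$
v=s+w,\qquad s:=\theta n.\tag{3.3}
$$
Because $e_2(v)=3s^2+2s\operatorname{tr}w+e_2(w)$, it removes the mixing between $n$ and $v$:
$$
\ell=\tfrac12(b+\kappa s)R+\tfrac12z^2s^2-\mu e_2(w)+\ell_I.\tag{3.4}
$$
The remainder $\ell_I$ is at least cubic in $(n,v,\mathsf R)$. Its cubic part, with coefficients taken at $n=0$, is
$$
\begin{aligned}
\ell_3={}&\tfrac16U_{0,nnn}n^3+\tfrac12U_{1,nn}n^2e_1(v)+U_{2,n}n\,e_2(v)+U_3e_3(v)\\
&+\tfrac12U_{4,nn}n^2R+U_{5,n}n\operatorname{tr}(\mathsf Gv).
\end{aligned}\tag{3.5}
$$

### B. Exact field equations

We set $\beta^i=0$ after variation, so that $g'=2gv$. Define
$$
p=\frac{\partial\ell}{\partial v},\qquad \Lambda=\frac{\partial\ell}{\partial\mathsf R},\qquad
\mathcal J=\frac1\theta\,\ell_{I,n}+\operatorname{tr}p_I,
$$
where $p_I$ and $\Lambda_I$ are the contributions of $\ell_I$, and $n$-derivatives are taken at fixed $v$ and $\mathsf R$. Equation (3.4) gives
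$$
p=\mu(w-\operatorname{tr}w)+p_I,\qquad \Lambda=\tfrac12(b+\kappa s)+\Lambda_I.\tag{3.6}
$$
The Hamiltonian constraint $\ell_{,n}=0$ and the momentum constraint are
$$
\operatorname{tr}p=z^2s+\tfrac12\kappa R+\mathcal J,\qquad D_jp^j{}_i=0.\tag{3.7}
$$

Under $\delta g=2g\xi$ we have $\delta v=\xi'+2[v,\xi]$ and
$$
\delta R_{ij}=D^kD_i\xi_{jk}+D^kD_j\xi_{ik}-\Delta\xi_{ij}-D_iD_j\operatorname{tr}\xi .
$$
Equation (3.1) also implies $[p,v]=[\mathsf R,\Lambda]$. The evolution equation is therefore
$$
p'+(\operatorname{tr}v)\,p=\ell-2\Lambda\mathsf R+\mathcal L\Lambda,\tag{3.8}
$$
where
$$
(\mathcal L\Lambda)_{ij}=D^kD_i\Lambda_{jk}+D^kD_j\Lambda_{ik}-\Delta\Lambda_{ij}-g_{ij}D^kD^l\Lambda_{kl}.
$$
This is the mixed-index form of an equation for the symmetric density $\sqrt g\,p^{ij}$.

By spatial diffeomorphism invariance, Eq. (3.8) and $\ell_{,n}=0$ imply $(\sqrt g\,D_jp^j{}_i)'=0$. The momentum constraint thus need only be imposed initially. The equation for $\phi$ follows from the Bianchi identity.

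### C. Gradient expansion: assumptions and orders

At a reference time $\eta_*$ we prescribe
$$
g=g_*,\qquad p=C,\qquad D^*_jC^j{}_i=0.\tag{3.9}
$$
The metric $g_*$ is arbitrary and contains the scalar and tensor growing modes. The symmetric tensor $C$ contains the decaying modes. Each has $6-3=3$ free functions, after removing spatial coordinate changes and imposing the constraint.

Every spatial derivative counts as $\epsilon$. We take $C=\mathcal O(\epsilon^2)$, as in Ref. [5], and relax this in Sec. VI. Then
$$
n,\ v,\ p,\ \mathsf R=\mathcal O(\epsilon^2),\qquad p_I,\ \Lambda_I,\ \mathcal J=\mathcal O(\epsilon^4),\qquad \ell_I=\mathcal O(\epsilon^6).
$$

## IV. General solution

Equations (3.6) and (3.7) can be rearranged as
$$
\mu w=p-p_I-\tfrac12\operatorname{tr}(p-p_I),\qquad z^2s=\operatorname{tr}p-\tfrac12\kappa R-\mathcal J.\tag{4.1}
$$
Since $p_I$ and $\mathcal J$ are at least quadratic, these equations determine $(n,v)$ as functions of $(p,\mathsf R)$ near zero.

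Suppose that $g$ and $p$ are known below order $\epsilon^{2m}$. Apart from $p'$, every term in Eq. (3.8) is at least quadratic in $(n,v,p,\mathsf R)$ or contains two spatial derivatives. Its coefficient at order $\epsilon^{2m}$ is therefore known, and one time integration gives $p$ at that order. Equation (4.1) then gives $n$ and $v$, and integrating $g'=2gv$ gives $g$. This constructs the unique formal solution with data (3.9) to all orders.

At second order $p'=-b\,\mathsf G_*$. With $B(\eta)=\int_{\eta_*}^\eta b\,d\eta_1$, we find ${}^{(2)}p=C-B\mathsf G_*$ and
$$
{}^{(2)}w=\frac{C-\frac12\operatorname{tr}C-B\mathsf S_*}{\mu},\qquad
{}^{(2)}s=\frac{\operatorname{tr}C+\frac12(B-\kappa)R_*}{z^2}.\tag{4.2}
$$
Through fourth order,
$$
\begin{aligned}
p=C+\int_{\eta_*}^\eta d\eta_1\Big[&-(b+\kappa s)\mathsf G+\kappa(DDs-\Delta s)-(\operatorname{tr}v)p\\
&+\tfrac12z^2s^2-\mu e_2(w)\Big]+\mathcal O(\epsilon^6),
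\end{aligned}\tag{4.3}
$$
$$
g=g_*\Big[1+2\int_{\eta_*}^\eta d\eta_1\,v(\eta_1)+4\int_{\eta_*}^\eta d\eta_1\int_{\eta_*}^{\eta_1}d\eta_2\,v(\eta_2)v(\eta_1)\Big]+\mathcal O(\epsilon^6).\tag{4.4}
$$
The curvatures in Eqs. (4.1) and (4.3) are evaluated on the second-order metric, and all quadratic terms are evaluated on Eq. (4.2). To this accuracy $p_I=\partial\ell_3/\partial v$, and
$$
\begin{aligned}
\mathcal J={}&\Big(\frac{U_{0,nnn}}{2\theta}+\frac32U_{1,nn}\Big)n^2+\Big(\frac{U_{1,nn}}{\theta}+2U_{2,n}\Big)n\,e_1(v)+\Big(\frac{U_{2,n}}{\theta}+U_3\Big)e_2(v)\\
&+\Big(\frac{U_{4,nn}}{\theta}-\frac{U_{5,n}}2\Big)nR+\frac{U_{5,n}}{\theta}\operatorname{tr}(\mathsf Gv)+\mathcal O(\epsilon^6).
\end{aligned}\tag{4.5}
$$
Equations (4.1)–(4.5) give the full metric, including its tensor part, with error $\mathcal O(\epsilon^6)$.

## V. Nonlinear curvature perturbation

### A. Definition

Choose any splitting $g_*=e^{2\mathfrak R_*}\gamma_*$ and define
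$$
\mathfrak R:=\mathfrak R_*+\int_{\eta_*}^\eta\theta\,n\,d\eta_1,\qquad g=e^{2\mathfrak R}\gamma.\tag{5.1}
$$
Then $\mathfrak R'=s$ and $\gamma'=2\gamma w$ exactly. The definition is local in space, and $n=\sqrt{X_0/X}-1$ is a spacetime scalar. We do not require $\det\gamma=1$.

This variable extends that of Refs. [4,5]. There $\gamma_*=\delta_{ij}$, with $\eta_*$ a late time, and the curvature perturbation is $\psi+\chi/3$, where
$$
\psi=\tfrac16\ln\det g,\qquad \chi=-\tfrac34\Delta_0^{-1}\partial^i\big[e^{-3\psi}\partial^j\big(e^{3\psi}(e^{-2\psi}g_{ij}-\delta_{ij})\big)\big],
$$
and $\Delta_0$ is the flat Laplacian. At leading order the momentum constraint says that the trace-free part of $w$ has divergence $\frac23\partial_i\operatorname{tr}w$. Hence $\chi'=-\operatorname{tr}w$, while $\psi'=s+\frac13\operatorname{tr}w$. It follows that $\mathfrak R=\psi+\chi/3+\mathcal O(\epsilon^4)$.

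### B. Exact evolution equation

For $g'=2gv$, the Ricci scalar obeys
$$
R'=-2\operatorname{tr}(v\mathsf R)+2(D_iD_jv^{ij}-\Delta\operatorname{tr}v).
$$
Using Eq. (3.6) and the momentum constraint, this becomes
$$
R'=-2sR-4\Delta s-2\operatorname{tr}(w\mathsf R)-\frac2\mu D_iD_jp_I^{ij}.\tag{5.2}
$$
The trace of Eq. (3.8) is
$$
(\operatorname{tr}p)'=-(3s+\operatorname{tr}w)\operatorname{tr}p+3\ell-2\operatorname{tr}(\Lambda\mathsf R)-D_iD_j\Lambda^{ij}-\Delta\operatorname{tr}\Lambda.\tag{5.3}
$$

On the left we insert the Hamiltonian constraint and Eq. (5.2). This gives
$$
(z^2s+\mathcal J)'+\tfrac12\kappa'R-\kappa sR-2\kappa\Delta s-\kappa\operatorname{tr}(w\mathsf R)-\frac\kappa\mu D_iD_jp_I^{ij}.
$$
On the right we use Eq. (3.7) in $s\operatorname{tr}p$, and $\operatorname{tr}p=-2\mu\operatorname{tr}w+\operatorname{tr}p_I$ in $\operatorname{tr}w\operatorname{tr}p$. The terms that do not come from $\ell_I$ are
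$$
\tfrac12bR-\kappa sR-2\kappa\Delta s-\tfrac32z^2s^2+\tfrac32\mu\operatorname{tr}(w^2)+\tfrac12\mu(\operatorname{tr}w)^2 .
$$
The terms $\kappa sR$ and $\kappa\Delta s$ cancel between the two sides. With $c_s^2$ from Eq. (3.2), we obtain
$$
\boxed{\ \mathfrak R''+2\frac{z'}{z}\mathfrak R'+\frac{c_s^2}{4}R[e^{2\mathfrak R}\gamma]=\frac{\mathcal Q-\mathcal J'+\mathcal T}{z^2}\ }\tag{5.4}
$$
where
$$
\mathcal Q=\kappa\operatorname{tr}(w\mathsf R)+\frac\mu2\left[3\operatorname{tr}(w^2)+(\operatorname{tr}w)^2\right]-\frac32z^2s^2,\tag{5.5}
$$
$$
\mathcal T=3\ell_I-2\operatorname{tr}(\Lambda_I\mathsf R)-3s\mathcal J-\operatorname{tr}w\operatorname{tr}p_I+D_iD_j\Big(\frac\kappa\mu p_I-\Lambda_I\Big)^{ij}-\Delta\operatorname{tr}\Lambda_I .
$$

No approximation has been made. Equation (5.4) holds for any wavelength and for any amplitude of the growing and decaying modes.

Its right-hand side is at least quadratic in the perturbations. At linear order Eq. (5.2) shows that $R[\gamma]$ is constant in time, so it can be set to zero by the choice of $\mathfrak R_*$. We then recover the linear equation $\mathfrak R''+2(z'/z)\mathfrak R'-c_s^2\Delta\mathfrak R=0$.

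### C. Closed equation at fourth order

In gradient expansion, $\mathcal Q$ and $\mathcal J$ are $\mathcal O(\epsilon^4)$ and $\mathcal T$ is $\mathcal O(\epsilon^6)$. It remains to eliminate the time dependence of $\gamma$. The scalar $R[e^{2\mathfrak R}\gamma_*]$ obeys Eq. (5.2) without the last two terms, and it equals $R$ at $\eta_*$. Subtracting the two equations gives
$$
R=R[e^{2\mathfrak R}\gamma_*]-2\int_{\eta_*}^\eta\operatorname{tr}({}^{(2)}w\,\mathsf R_*)\,d\eta_1+\mathcal O(\epsilon^6).\tag{5.6}
$$
Therefore
$$
\boxed{\begin{aligned}
\mathfrak R''&+2\frac{z'}{z}\mathfrak R'+\frac{c_s^2}{4}R[e^{2\mathfrak R}\gamma_*]\\
&=\frac{\mathcal Q-\mathcal J'}{z^2}+\frac{c_s^2}{2}\int_{\eta_*}^\eta\operatorname{tr}({}^{(2)}w\,\mathsf R_*)\,d\eta_1+\mathcal O(\epsilon^6).
\end{aligned}}\tag{5.7}
$$
Here $\mathcal Q$ and $\mathcal J$ are given by Eqs. (5.5) and (4.5), evaluated on the explicit solution (4.2) with $\mathsf R=\mathsf R_*$. The initial value of $\mathfrak R'$ follows from Eq. (4.1).

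Equation (5.7) is our main result. Its source is a quadratic form in $\mathsf R_*$ and $C$, with no further spatial derivatives and with coefficients fixed by the background. The trace-free Ricci tensor, which is absent from Eq. (1.1), enters at this order.

For a canonical field, let $\varepsilon_H=-\dot H/H^2$, so that $z^2=2a^2\varepsilon_H$ and $\theta=\mathcal H$. Equation (4.5) reduces to $\mathcal J=[a^2e_2(w)-\frac32z^2s^2]/\mathcal H$. At second order we have
$$
(a^2w)'=-a^2\mathsf S,\qquad (z^2s)'=-\tfrac14z^2R,\qquad R=-4\mathcal H(\operatorname{tr}w+\varepsilon_Hs).
$$
These relations give
$$
\frac{\mathcal Q-\mathcal J'}{z^2}=-\frac12e_2(w)+2s\operatorname{tr}w-3\Big(1-\frac32\varepsilon_H+\frac{z'}{z\mathcal H}\Big)s^2+\mathcal O(\epsilon^6).\tag{5.8}
$$

An exact solution provides a check. For a massless field the flat background has $a^2=\eta$, $z^2=6\eta$, $\kappa=2\eta^2$ and $c_s=1$. The Friedmann universe with a spatial metric $g_{\mathcal K}$ of constant curvature $\mathcal K$ is
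$$
g=\frac{g_{\mathcal K}}{1+\mathcal K\eta^2},\qquad \alpha=(1+\mathcal K\eta^2)^{-3/2}.
$$
It gives $(z^2s)'+z^2R/4=\frac{63}2\mathcal K^2\eta^3+\mathcal O(\mathcal K^3)$. Equations (5.5) and (4.5) give $\mathcal Q=-\frac{15}2\mathcal K^2\eta^3$ and $\mathcal J'=-39\,\mathcal K^2\eta^3$ at this order, in agreement with Eq. (5.4).

## VI. Convergence of the gradient expansion

### A. Assumptions and statement

Convergence is controlled by
$$
\mathcal D:=U_2U_{5,n}+2U_3U_{4,n}=\frac{2a^3}{\alpha^2}\left[\alpha A_4\,\partial_\alpha B_5+6A_5\,\partial_\alpha(\alpha B_4)\right].\tag{6.1}
$$
It vanishes in every Horndeski theory, by Eq. (2.2), and whenever $A_5=B_5=0$. A relation between the quartic and quintic terms of this kind is familiar from the study of degeneracy and disformal transformations [16].

Let the slices be tori $\mathbb T^3$ with coordinates of period $2\pi$, and let a factor $\epsilon$ multiply each spatial derivative. We use $\tau=\ln(a/a_*)\in[0,T)$, with $T\le\infty$, and units with $\mathcal H_*=1$. We write $C=\lambda\hat C$ with $\lambda$ independent of $\epsilon$. The recursion of Sec. IV then produces double series in $\epsilon^2$ and $\lambda$, and the usual ordering is $\lambda=\epsilon^2$.

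We make two assumptions.

**(A1)** Let $(d_0,\dots,d_5)=(2,1,0,-1,0,-1)$. The functions $U_k/(\mu\mathcal H^{d_k})$ and $U_k'/(\mu\mathcal H^{d_k+1})$ are holomorphic in $n$ on a fixed disc about zero, and are bounded there uniformly in $\tau$. The ratios $\mathcal H'/\mathcal H^2$ and $\mu\mathcal H^2/(z\theta)^2$ are bounded.

**(A2)** For some $\delta>0$ and all $\tau\ge\sigma$, both $\mathcal H(\sigma)/\mathcal H(\tau)$ and $(\mu\mathcal H)(\sigma)/(\mu\mathcal H)(\tau)$ are bounded by a constant times $e^{-2\delta(\tau-\sigma)}$.

For Lagrangians analytic in $\alpha$, these hold on any compact interval, including non-attractor phases. They hold with $T=\infty$ for power-law inflation and for de Sitter solutions of shift-symmetric G-inflation.

**Theorem.** *Assume (A1) and (A2).*

*(a) Suppose that $\mathcal D\equiv0$ and that $g_*$ and $\hat C$ are real analytic. Then there is $\epsilon_0>0$ such that the series for $g$, $p/(\mu\mathcal H)$, $n$ and $\mathfrak R$ converge uniformly on $[0,T)\times\mathbb T^3$ for $|\epsilon|\le\epsilon_0$ and $|\lambda|\le\epsilon_0^2$. Their sums solve the field equations. The number $\epsilon_0$ depends on the data and on the constants in (A1) and (A2), but not on $T$. For $\lambda=\epsilon^2$, truncation after order $\epsilon^{2m}$ leaves an error at most ${\rm const}\times|\epsilon/\epsilon_0|^{2m+2}$.*

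*(b) Suppose that $\mathcal D(\eta_*,n)$ does not vanish identically in $n$, and fix $\eta_1>\eta_*$. Then there are real analytic data, with $g_*$ flat and $\hat C$ arbitrarily small, for which the series for $(g,p)$ with $\lambda=\epsilon^2$ converges uniformly on $[\eta_*,\eta_1]\times\mathbb T^3$ for no $\epsilon\ne0$.*

In (a), $g_*$ need not be close to flat. Since $\lambda$ may stay finite as $\epsilon\to0$, decaying modes may be present at leading order.

Below, $c,c_1,c_2,\dots$ denote positive constants.

### B. Reduction to a first-order system

The right-hand side of Eq. (3.8) contains four derivatives of $g$ once $n$ and $v$ are eliminated. We show that the dangerous terms cancel when $\mathcal D\equiv0$.

Define $(P\times Q)^i{}_j=\delta^{ikm}_{jlr}P^l{}_kQ^r{}_m$, where $\delta^{ikm}_{jlr}$ is the generalized Kronecker symbol, and let
$$
M=U_2+U_3v,\qquad Y=U_5v-2U_4 .
$$
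Then
$$
p=U_1+U_2\,(1\times v)+\tfrac12U_3\,v\times v+U_5\mathsf G,\qquad \Lambda=Y-\tfrac12\operatorname{tr}Y .
$$
Introduce the variables
$$
u=(n,v,\mathsf R,\nu,\omega),\qquad \nu_i=D_in,\qquad \omega_{ijk}=D_iv_{jk}-D_jv_{ik}.
$$
We write $\simeq$ for equality up to polynomials in $(v,\mathsf R,\nu,\omega)$ whose coefficients are built from $U_k$, $U_k'$ and their $n$-derivatives. Commutators of derivatives produce only such terms, because $\mathsf R$ determines the Riemann tensor in three dimensions.

The variation of the Ricci tensor gives $\mathsf G'\simeq DD\times v$, and likewise $\mathcal L\Lambda\simeq DD\times Y$. In any $\times$ product, a first derivative of $v$ is antisymmetrized and so reduces to $\omega$. Thus
$$
DD\times Y\simeq U_5\,DD\times v+Y_{,n}\times D\nu .
$$
Equation (3.8), the time derivative of $\ell_{,n}=0$, and the divergence of the momentum constraint become, respectively,
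$$
\begin{aligned}
M\times v'+p_{,n}n'&\simeq Y_{,n}\times D\nu,\\
\operatorname{tr}(p_{,n}v')+\ell_{,nn}n'&\simeq-\operatorname{tr}[Y_{,n}(DD\times v)],\\
\operatorname{tr}[M(DD\times v)]&\simeq-\operatorname{tr}(p_{,n}D\nu).
\end{aligned}\tag{6.2}
$$

The condition $\mathcal D\equiv0$ says precisely that $Y_{,n}=fM$, with the scalar $f=-2U_{4,n}/U_2$. The third line of Eq. (6.2) then removes $DD\times v$ from the second. With $V=v'-fD\nu$ we are left with
$$
M\times V+p_{,n}n'\simeq0,\qquad \operatorname{tr}(p_{,n}V)+\ell_{,nn}n'\simeq0 .
$$
The matrix of this system is the Hessian of $\ell$ in $(v,n)$. By Eq. (3.4) it is invertible for small $u$. Hence $n'$ and $V$ are functions of $(\eta,u)$ alone.

The remaining variables also obey first-order equations. We have $\nu'=Dn'$, and $\mathsf G'$ is $\simeq$ a contraction of $D\omega$. Finally, $\omega'$ consists of the curl of $V+fD\nu$ and terms of the form $v\,Dv$. The curl of $D\nu=DDn$ is a curvature term, so no second derivative of $u$ remains.

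Now divide $v$ and $\nu$ by $\mathcal H$, and $\mathsf R$ and $\omega$ by $\mathcal H^2$. Take components in an orthonormal frame $E$ transported by $E'=-vE$, starting from $g_*^{-1/2}$. The system takes the form
$$
\partial_\tau u=\mathcal A(\tau)u+F_2(\tau,u)+\frac{\epsilon}{\mathcal H}F_1(\tau,u)\,Du,\qquad F_2=\mathcal O(u^2).\tag{6.3}
$$
By (A1), $F_1$ and $F_2$ are holomorphic and uniformly bounded on a fixed polydisc in $u$.

Before normalization, the linear system defined by $\mathcal A$ states that $\mathsf R$, $\nu$, $\omega$ and the linearized $\ell_{,n}$ are constant, and that $p'=-b\mathsf G$. By (A1), the normalized $(n,v)$ are uniformly equivalent to $p/(\mu\mathcal H)$ and $\ell_{,n}/(\mu\mathcal H^2)$, up to terms in $\mathsf R/\mathcal H^2$. Assumption (A2) therefore bounds the propagator:
$$
\|\mathcal U(\tau,\sigma)\|\le c\,e^{-\delta(\tau-\sigma)}.\tag{6.4}
$$

### C. Proof of convergence

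We use Fourier norms of the type introduced for vortex sheets by Duchon and Robert [17]. Choose $\rho_0>0$ smaller than the width of analyticity of $\hat C$ and $g_*^{\pm1/2}$, and put $\rho(\tau)=\frac12\rho_0(1+e^{-\delta\tau})$. For $h=\sum_qh_q(\tau)e^{iq\cdot x}$ define
$$
\|h\|_{j,m}=\sum_q(1+|q|)^j\sup_{\tau}e^{m\delta\tau+\rho(\tau)|q|}|h_q(\tau)| .
$$
These norms satisfy $\|h\tilde h\|_{j,m+m'}\le\|h\|_{j,m}\|\tilde h\|_{j,m'}$ and $\|\partial h\|_{0,m}\le\|h\|_{1,m}$.

Let $Ih(\tau)=\int_0^\tau\mathcal U(\tau,\sigma)h(\sigma)d\sigma$. From $\rho'=-\frac12\delta\rho_0e^{-\delta\tau}$ we have
$$
(1+|q|)\int_0^\tau e^{-\delta\sigma}e^{-[\rho(\sigma)-\rho(\tau)]|q|}d\sigma\le\frac1\delta\Big(1+\frac2{\rho_0}\Big).
$$
Together with Eq. (6.4), this shows that $I$ gains one derivative:
$$
\|Ih\|_{1,1}\le c_1\|h\|_{0,2}.\tag{6.5}
$$

Time integration maps $\|\cdot\|_{1,1}$ to $\|\cdot\|_{1,0}$ with norm at most $1/\delta$. For small $\|u\|_{1,1}$, the iterated-integral series for $E$ and $E^{-1}$ therefore converge in $\|\cdot\|_{1,0}$ and are holomorphic in $u$. Schematically $Du=E\,\partial u+(E^{-1}E\,\partial E)u$, so $\|Du\|_{0,1}\le c_2\|u\|_{1,1}$.

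Equation (6.3) is equivalent to the fixed-point equation
$$
u=\mathcal U(\tau,0)u_*+I\left[F_2+\epsilon\mathcal H^{-1}F_1Du\right].\tag{6.6}
$$
The initial value $u_*$ is fixed by Eqs. (3.9) and (4.1). It is holomorphic in $(\epsilon,\lambda)$ and vanishes at the origin.

Expand $F_1$ and $F_2$ in their Taylor series and use $\mathcal H^{-1}\le c\,e^{-\delta\tau}$. On a small ball $\|u\|_{1,1}\le r$, the right-hand side of Eq. (6.6) is then holomorphic, with Lipschitz constant at most $c_3(r+|\epsilon|)$. For small $r$, $\epsilon$ and $\lambda$ it is a contraction of this ball. Its fixed point is holomorphic in $(\epsilon,\lambda)$, and none of the constants depends on $T$.

The formal solution of Sec. IV satisfies all the field equations, and hence satisfies Eq. (6.3) with the same initial value. At each total degree in $(\epsilon,\lambda)$, Eq. (6.3) is a linear ordinary differential equation with a known source. The formal solution is therefore the Taylor series of the fixed point, and it converges.

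The metric is recovered from $E$, and $p/(\mu\mathcal H)$ is a function of $u$. The integral $\mathfrak R-\mathfrak R_*=\int(\theta/\mathcal H)n\,d\tau$ converges because $n=\mathcal O(e^{-\delta\tau})$ and $\theta/\mathcal H$ is bounded. The sums satisfy the field equations, including the constraints, since these are holomorphic identities that hold at every order. Cauchy's estimates give the error bound. This proves (a).

### D. Proof of divergence

Take $g_*=\delta_{ij}$ and $\hat C=\operatorname{diag}(0,h(x^1),0)$, which satisfies the momentum constraint. Let $h$ range over the real Banach space with norm $\sum_qe^{|q|}|h_q|$. The coefficient $P_m(h)$ of $\epsilon^{2m}$ in $(g,p)$ is a continuous polynomial in $h$ of degree at most $m$. We measure it in the supremum norm on $[\eta_*,\eta_1]\times\mathbb T^3$.

Suppose that every $h$ in some ball has a nonzero radius of convergence. We derive a contradiction from the linear perturbations of an anisotropic universe.

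*Upper bound.* By Baire's theorem, $\|P_m(h)\|\le c^m$ for all $m\ge1$ on some smaller ball. Bernstein's inequality states that a polynomial of degree $m$ bounded by 1 on $[-1,1]$ is bounded by $(1+2|x|)^m$ at any complex $x$. It extends our bound, with a larger constant, first to any real ball and then to
$$
h=\lambda_0+\xi e^{-q}\cos qx^1,\qquad |\lambda_0|,|\xi|\le1,
$$
with complex $\lambda_0$ and $\xi$, uniformly in the integer $q$.

A constant $C=\operatorname{diag}(0,\lambda,0)$ generates a Bianchi I solution. Let
$$
\Phi(\eta;k^2,\lambda)\cos kx^1,\qquad \Phi=\sum_{l,j}\Phi_{lj}(\eta)\,k^{2l}\lambda^j,
$$
be its linear perturbation $(\delta g,\delta p)$ with initial values $\delta g=0$ and $\delta p=\operatorname{diag}(0,1,0)\cos kx^1$. It is diagonal by reflection symmetry, entire in $k^2$, and holomorphic for small $\lambda$.

The coefficient of $\xi\lambda_0^j$ in $P_{l+j+1}$ is $e^{-q}q^{2l}\Phi_{lj}\cos qx^1$. Cauchy's estimate with $q=\max(2l,1)$ then gives $|\Phi_{lj}|\le c_4^{\,l+j+1}/(2l)!$. For every sufficiently small $\lambda$ and all complex $k$, it follows that
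$$
|\Phi|\le c_5\,e^{c_5|k|}.\tag{6.7}
$$

*Lower bound.* Label diagonal entries by $1,2,3$. At $\eta_*$ the Bianchi I solution has
$$
n=\frac{\lambda}{z^2\theta}+\mathcal O(\lambda^2),\qquad v_2-v_3=\frac\lambda\mu+\mathcal O(\lambda^2).
$$
Since $\mathcal D$ is analytic in $n$, we can fix a small real $\lambda$ for which Eq. (6.7) holds and $\mathcal D\,(v_2-v_3)\ne0$ at $\eta_*$.

Let $\Gamma_a=\delta\mathsf G_a$, $\pi_a=\delta p_a-U_5\Gamma_a$ and $\tilde k^2=g^{11}k^2$. Then
$$
\Gamma_1=0,\qquad (\Gamma_2,\Gamma_3)=-\tfrac12\tilde k^2\,(\delta\ln g_{33},\,\delta\ln g_{22}),
$$
and the momentum constraint gives $\pi_1=\mathcal O(\Gamma/k^2)$. Thus $\Psi=(\pi_2,\pi_3,\Gamma_2,\Gamma_3)$ obeys a closed linear system.

Let $y_a$ be the entries of $Y_{,n}$, let $\bar y=(0,y_3,y_2)$, and let $\mathcal W$ be the inverse of $M\times$ on diagonal matrices. Linearizing the definition of $p$ and the Hamiltonian constraint gives
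$$
\delta v=\mathcal W(\pi-p_{,n}\delta n),\qquad \mathcal Z\,\delta n=-p_{,n}\cdot\mathcal W\pi-y\cdot\Gamma,
$$
where $\mathcal Z=\ell_{,nn}-p_{,n}\cdot\mathcal Wp_{,n}=z^2\theta^2+\mathcal O(\lambda)$ is positive. Up to terms of order $\Psi$, uniformly for large $|k|$, the evolution equations are
$$
\pi_a'=-\tilde k^2\bar y_a\,\delta n,\qquad(\Gamma_2,\Gamma_3)'=-\tilde k^2(\delta v_3,\delta v_2).
$$
To the same accuracy, $\varpi=\bar y\cdot\mathcal W\pi$ and $\delta n$ form a closed pair:
$$
\mathcal Z\,\delta n'=\tilde k^2\varpi,\qquad \varpi'=-\tilde k^2(\bar y\cdot\mathcal W\bar y)\,\delta n .\tag{6.8}
$$

We have $(M\times\delta v)_1=M_2\delta v_3+M_3\delta v_2$, and cyclically. Inverting this for vectors with vanishing first entry gives
$$
\bar y\cdot\mathcal W\pi=-\frac{(M_2y_3-M_3y_2)(M_2\pi_2-M_3\pi_3)}{2\det M},\qquad M_2y_3-M_3y_2=(v_3-v_2)\,\mathcal D .
$$
Equation (6.8) therefore describes oscillations with squared frequency
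$$
\Omega^2\tilde k^4,\qquad \Omega^2=-\frac{\mathcal D^2(v_2-v_3)^2}{2\mathcal Z\det M}>0,\tag{6.9}
$$
where we used $\det M=-\mu^3+\mathcal O(\lambda)$. This is the $k^4$ dispersion induced by shear.

Now take $k^2=-i|k|^2$, so that $\Psi'=[\,|k|^2\mathcal B(\eta)+\mathcal O(1)\,]\Psi$. By Eq. (6.8), $\varpi+i\mathcal Z\Omega\,\delta n$ is a left eigenvector of $\mathcal B(\eta_*)$ with eigenvalue $\Omega>0$. It does not vanish on our initial vector $\Psi_*=(1,0,0,0)$, for which $\delta n$ and $\varpi$ are real and $\varpi\ne0$.

Choose $c_6>0$ smaller than every positive real part of an eigenvalue of $\mathcal B(\eta_*)$. Apply Lyapunov's theorem to the two spectral subspaces on either side of the line $\operatorname{Re}=c_6$. It gives a Hermitian form $\mathcal N$, positive on the unstable subspace, such that
$$
2\operatorname{Re}\mathcal N\big(\Psi,(\mathcal B(\eta_*)-c_6)\Psi\big)\ge|\Psi|^2 .
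$$
Since $\Psi_*$ has a nonzero unstable component, giving that subspace a large weight makes $\mathcal N(\Psi_*,\Psi_*)>0$.

On a short interval after $\eta_*$, and for large $|k|$, we then have $\mathcal N(\Psi,\Psi)'\ge2c_6|k|^2\mathcal N(\Psi,\Psi)$. Hence $|\Psi|\ge c_7\,e^{c_6|k|^2(\eta-\eta_*)}$. But $|\Psi|\le c_8(1+|k|^2)|\Phi|$, which contradicts Eq. (6.7). Every ball therefore contains an $h$ with zero radius of convergence. This proves (b).

## VII. Summary and discussion

We have shown that the second-order master equation for the superhorizon curvature perturbation is the first truncation of an exact equation, Eq. (5.4). That equation holds in G-inflation and in all the more general theories (2.1). Its next truncation, Eq. (5.7), is closed and reduces the error from $\mathcal O(\epsilon^4)$ to $\mathcal O(\epsilon^6)$. Equations (4.1)–(4.5) give the complete metric to the same accuracy, with tensor modes of arbitrary amplitude.

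The series converges for all analytic data and all initial times precisely when $\mathcal D\equiv0$. In that case its truncations approximate exact solutions with geometrically decreasing errors, uniformly in time on an attractor. When $\mathcal D\not\equiv0$, the obstruction is the dispersion (6.9), which is invisible in linear theory about an isotropic background.

The convergence result requires analytic periodic data and a decaying mode that is small, though independent of $\epsilon$. We have not sought the best value of $\epsilon_0$, which may be small when a non-attractor phase makes the constants in (A1) large. Computing correlation functions also requires $g_*$ and $C$ to be matched to the quantum evolution inside the horizon, as was done at second order in Ref. [4]. We leave that matching at fourth order to future work.
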